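\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\Range}{\operatorname{Range}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter
\renewcommand{\theequation}{\thesection.\alph{equation}}
\@addtoreset{equation}{section}
\makeatother

\begin{document}
\title{Null Jordan Osserman manifolds of higher signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify null Jordan Osserman manifolds in all but finitely many signatures: they have constant sectional curvature or are locally complex or quaternionic space forms. No hypothesis is made on non-null vectors. The result is not algebraic, since the null Jacobi operators of a null Jordan Osserman model can have any nilpotent Jordan blocks. We bound the rank of these operators in every signature by twice a Radon--Hurwitz number. We also show that the classification fails in signature $(2,2)$ unless the eigenvalues on unit vectors are assumed to be constant.
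\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}
Let $\mathcal M=(M,g)$ be a pseudo-Riemannian manifold of signature $(p,q)$ and dimension $n=p+q$, where $p$ counts the timelike directions. Let $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$, and let $\J_R(x)y=R(y,x)x$ be the Jacobi operator. One calls $\mathcal M$ \emph{spacelike}, \emph{timelike}, or \emph{null Jordan Osserman} if $\J_R$ has a single Jordan normal form on the unit spacelike vectors, on the unit timelike vectors, or on the bundle $N(\mathcal M)$ of non-zero null vectors, respectively. In the null case, rescaling shows that $\J_R(v)$ is nilpotent.

Osserman's problem asks whether conditions of this kind single out the flat and the rank one symmetric spaces. For Riemannian metrics we refer to Chi \cite{Chi} and Nikolayevsky \cite{N}. A Lorentzian metric with nilpotent null Jacobi operators has constant curvature \cite{GS}. In higher signature the spacelike and timelike conditions are much weaker: there are many non-symmetric Osserman and Jordan Osserman metrics \cite{CGGV,GN}.

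Garc\'{\i}a-R\'{\i}o, Gilkey, V\'azquez-Abal, and V\'azquez-Lorenzo \cite{GGVV} studied the null condition in signature $(2,2)$ and found that it is more restrictive. It even separates complex from paracomplex space forms. We know of no classification for $p,q\ge2$ and $n\ge5$. We show here that, outside a finite set of signatures, the null condition gives the rigidity which the other two conditions lack.

Since we may change the sign of $g$, we assume throughout that $2\le p\le q$. A \emph{model} $\MM=(V,\la\cdot,\cdot\ra,A)$ is an inner product space with an algebraic curvature tensor. The definitions above carry over to models. For $\Psi$ skew-adjoint, set
\begin{equation}\label{eqn-1.a}
\begin{aligned}
A^0(x,y)z&=\la y,z\ra x-\la x,z\ra y,\\
A^\Psi(x,y)z&=\la\Psi y,z\ra\Psi x-\la\Psi x,z\ra\Psi y-2\la\Psi x,y\ra\Psi z.
\end{aligned}
\end{equation}
If $q=2^{4a+b}c$ with $c$ odd and $0\le b\le3$, let $\rho(q)=8a+2^b$ be the Radon--Hurwitz number. Thus $\rho(q)\le2\log_2q+2$.

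\subsection{Null Jordan Osserman manifolds}
A \emph{complex space form} is an indefinite K\"ahler manifold with $R=\lambda(A^0+A^{\Psi})$, where $\Psi$ is the complex structure. A \emph{quaternionic space form} is an indefinite quaternionic K\"ahler manifold with $R=\lambda(A^0+A^{\Psi_1}+A^{\Psi_2}+A^{\Psi_3})$. In both cases $\lambda\ne0$ is constant. Our main result is proved in Section \ref{sect-5}.

\begin{theorem}\label{thm-1.1}
Let $\mathcal M$ be connected of signature $(p,q)$, where $2\le p\le q$. Assume that
$$p>8\rho(q)\qquad\text{or}\qquad q>240\rho(q).$$
Then $\mathcal M$ is null Jordan Osserman if and only if it has constant sectional curvature, or is locally a complex space form, or is locally a quaternionic space form.
\end{theorem}

The second inequality holds for every $q>4096$, so only finitely many signatures are omitted. The first covers every neutral signature $(p,p)$ with $p>128$. We have not optimized the constants.

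\begin{remark}
Some signatures must be omitted. One is $(2,2)$; see Example \ref{exm-1.5}. Another is $(8,8)$, because the indefinite Cayley plane is null Jordan Osserman: its isotropy group contains $\operatorname{Spin}(8)$, which is transitive on the product $S^7\times S^7$ of null directions. Theorem \ref{thm-1.3} (2) settles the omitted signatures with $q$ odd and $p<q$. We do not settle the others.
\end{remark}

\subsection{Null Jordan Osserman models}
The first step towards Theorem \ref{thm-1.1} is valid in every signature. It is proved in Section \ref{sect-3}.

\begin{theorem}\label{thm-1.3}
Let $\MM$ be a null Jordan Osserman model of signature $(p,q)$, where $2\le p\le q$.
\begin{enumerate}
\item If $v$ is null, then $\Rank\J_A(v)\le2\rho(q)$.
\item If $q$ is odd and $p<q$, then $A$ has constant sectional curvature.
\end{enumerate}
\end{theorem}

The usual strategy \cite{GSV} is to classify the models and then to apply the second Bianchi identity. In signature $(2,2)$, every null Jordan Osserman model is Osserman and satisfies $\J_A(v)^2=0$ for null $v$ \cite{GGVV}. In higher signature the models are far more varied. In Section \ref{sect-6} we adapt the Clifford module construction of Gilkey and Ivanova \cite{GI1} to show:

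\begin{theorem}\label{thm-1.4}
Let $T$ be a nilpotent real $r\times r$ matrix and let $2^r$ divide $p$ and $q$. There is a null Jordan Osserman model of signature $(p,q)$ such that, for every non-zero null $v$, the restriction of $\J_A(v)$ to its range is conjugate to $T$.
\end{theorem}

The main work in Theorem \ref{thm-1.1} is therefore to exclude Jordan blocks of size at least $3$ without a list of models. We do this by transporting a null vector along suitable geodesics and differentiating its Jacobi operator twice.

Several of our tools have precedents. Chi \cite{Chi} introduced vector fields on spheres into the subject. Gilkey and Ivanova \cite{GI2} used isotropic subbundles to restrict Jordan forms on spacelike vectors. Subtracting a multiple of $A^0$ and factoring a Jacobi operator of small rank through skew-adjoint maps are ideas of Nikolayevsky \cite{N}. His proofs use a definite metric and constant eigenvalues, and we have neither.

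\subsection{Signature $(2,2)$}
Theorem 1.4 of \cite{GGVV} (arXiv numbering) states that a null Jordan Osserman manifold of signature $(2,2)$ has constant curvature or is locally a complex space form. The proof uses the classification in \cite{BBR}, which requires the eigenvalues of $\J_R$ on unit vectors to be constant on $M$. The null condition gives this only at each point separately, and in dimension four that is weaker \cite{ABBR}. The extra hypothesis cannot be dropped:

\begin{example}\label{exm-1.5}
On $\{t>0\}\subset\mathbb R^4$, the metric
$$g=-t(dx^2+dy^2)+t\,dt^2+t^{-1}(dz+x\,dy)^2$$
is null Jordan Osserman and is not locally homogeneous. See Section \ref{sect-6}.
\end{example}

\section{Reduced models}\label{sect-2}
This section collects the algebraic consequences of constant rank. Section \ref{sect-2.1} fixes notation. In Section \ref{sect-2.2} we remove a term of constant curvature, and in Section \ref{sect-2.3} we differentiate the Jacobi operator at a null vector.

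\subsection{Notational conventions}\label{sect-2.1}
We write $|x|^2=\la x,x\ra$, which may have either sign, and $(a\otimes b)y=\la a,y\ra b$. Self-adjoint maps are identified with symmetric bilinear forms. Let $N$ be the cone of non-zero null vectors; it is connected since $p\ge2$. Put $\J=\J_A$ and
$$F(x)=\Range\J(x),\qquad K(x)=\Ker\J(x)=F(x)^\perp.$$
Let $\J(a,b)=\frac14\{\J(a+b)-\J(a-b)\}$. The first Bianchi identity gives
\begin{equation}\label{eqn-2.a}
A(w,a)b=\J(a,b)w-\tfrac12A(a,b)w.
\end{equation}
The \emph{rank} $r$ of a null Jordan Osserman model is the rank of $\J$ on $N$.

\begin{lemma}\label{lem-2.1}
Let $S(t)$ be a smooth curve of symmetric bilinear forms of constant rank $r$. Let $S,S',S''$ denote values at $t=0$, and let $u\in\Ker S$. Let $z_1,\dots,z_r$ span a complement of $\Ker S$, and let $(c_{ij})$ be the inverse of $(S(z_i,z_j))$.
\begin{enumerate}
\item $S'(u,\cdot)$ vanishes on $\Ker S$. Thus $S'(u,\cdot)=0$ amounts to $r$ equations.
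\item $S''(u,u)=2\sum c_{ij}S'(u,z_i)S'(u,z_j)$.
\item If $S'(u,\cdot)=0$, then $S''(u,u)=0$, and $u$ extends to a curve $u(t)\in\Ker S(t)$ with $u'(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $u$ to a curve in $\Ker S(t)$. Differentiating gives $S'(u,\cdot)=-S(u',\cdot)$ and $S''(u,u)=-2S'(u',u)=2S(u',u')$. This proves (1) and (2). In case (3) we have $u'\in\Ker S$, and we subtract from $u(t)$ the product of $t$ and an extension of $u'$.
\end{proof}

\subsection{Removing constant curvature}\label{sect-2.2}
Let $Z=\{v\in N:v\in F(v)\}$. We call a null Jordan Osserman model \emph{reduced} if $Z\ne N$.

\begin{lemma}\label{lem-2.2}
Let $\MM$ be null Jordan Osserman of rank $r$.
\begin{enumerate}
\item If $\MM$ is reduced, then $\Rank\J(x)\le r$ for all $x\in V_{\mathbb C}$.
\item Suppose $\MM$ is not reduced and $n>2r+2$. There is $\lambda\ne0$ so that $\tilde A=A-\lambda A^0$ is null Jordan Osserman of rank $r-1$, with $\tilde Z=\emptyset$. For $v\in N$ and $k\ge2$ we have $\Range\J_{\tilde A}(v)^k=\Range\J(v)^k$. If $\J(v)z=v$, then $\lambda\la v,z\ra=-1$.
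\end{enumerate}
\end{lemma}

\begin{proof}
The set $N$ is Zariski dense in the irreducible complex null cone. Let $\mathcal Y$ consist of the pairs $(e,y)$ in which $e$ is a non-zero complex null vector, $\Rank\J(e)=r$, and $y\in K(e)$. It is irreducible of dimension $2n-1-r$. Apply Lemma \ref{lem-2.1} (1) to curves in the cone. We get $\la\J(y)e,u\ra=\la\J(e,u)y,y\ra=0$ for $u\perp e$. So $e$ is an eigenvector of $\J(y)$.

Consider the projection $(e,y)\mapsto y$. The closure of its image is irreducible and contains the null cone, as we may take $y=e$. It also contains a non-null vector: in case (1) some $K(e)$ is not orthogonal to $e$, and in case (2) $\dim K(e)>n/2$. Hence the projection is dominant. Its generic fiber consists of null eigenvectors of $\J(y)$ and has dimension $n-1-r$.

In case (1), $\la e,y\ra\ne0$ generically on $\mathcal Y$. Since $\la\J(y)e,y\ra=0$, the eigenvalue is zero. The fiber is then a proper subvariety of $K(y)$, because $K(y)$ contains the non-null vector $y$. So $\dim K(y)\ge n-r$ for generic $y$, and hence for all $y$.

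In case (2), $\la e,y\ra=0$ on $\mathcal Y$. For generic $y$, some eigenspace $E\subset y^\perp$ of $\J(y)$ contains a component of the fiber. As $n-1-r>n/2$, the space $E$ is not totally isotropic. So $\dim E\ge n-r>n/2$. A root of the characteristic polynomial of multiplicity greater than $n/2$ is unique. It is therefore a real rational function of $y$, and by Gauss' lemma it is a quadratic form. It vanishes on $N$, so it equals $\lambda|y|^2$.

Now $\J_{\tilde A}(y)$ annihilates $E\oplus\mathbb Cy$. Thus $\Rank\J_{\tilde A}\le r-1$ everywhere. On $N$ we have $\J(v)=\J_{\tilde A}(v)-\lambda v\otimes v$. Comparing ranks gives $\lambda\ne0$ and $F(v)=\tilde F(v)\oplus\mathbb Rv$. The two operators agree on $F(v)$ and annihilate $v$, so their higher powers have the same ranges. Finally, if $\J(v)z=v$, then $(1+\lambda\la v,z\ra)v\in\tilde F(v)$, so this vector is zero.
\end{proof}

In a reduced model, call $x$ \emph{regular} if $\Rank\J(x)=r$. The regular vectors form a Zariski open set containing $N$. Let $x$ be regular and $w\in K(x)$. Lemma \ref{lem-2.1} (1), applied to $\J(x+tu)$, gives $\J(w)x=0$. Consequently
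\begin{equation}\label{eqn-2.b}
\J(a)b=0\quad\text{for all }a,b\in\operatorname{Span}\{x,w\}.
\end{equation}

\subsection{The derivative at a null vector}\label{sect-2.3}
Fix $v\in N$. For $z\in V$, let $L_z$ be the derivative at $v$ of the map $x\mapsto\J(x)z$. By (\ref{eqn-2.a}),
\begin{equation}\label{eqn-2.c}
L_zu=2\J(v,u)z=\tfrac32A(z,v)u-\J(v,z)u.
\end{equation}
Let $z_1,\dots,z_r$ span a complement of $K(v)$, and let $(c_{ij})$ be the inverse of the matrix $\la\J(v)z_i,z_j\ra$.

\begin{lemma}\label{lem-2.3}
Let $\MM$ be reduced of rank $r$.
\begin{enumerate}
\item If $z\in K(v)$, then $\Range L_z\subset F(v)$.
\item If $w\in K(v)$ and $u\in V$, then $\la\J(u)w,w\ra=\sum c_{ij}\la L_{z_i}u,w\ra\la L_{z_j}u,w\ra$.
\item If $z\notin K(v)$ and $w\in K(v)\cap N$, then $L_z^*w\ne0$.
\item Suppose $y=\J(v)z\ne0$ and $\J(v)y=0$. Then $L_z^*y=\gamma v$ with $\gamma\ne0$. Moreover $|L_zw|^2=\gamma|w|^2$ on a subspace of codimension at most $3r$.
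\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) are Lemma \ref{lem-2.1} for $\J(v+tu)$. Since $\la\J(u)w,w\ra=\la\J(w)u,u\ra$, we have $\J(w)=\sum c_{ij}L_{z_i}^*w\otimes L_{z_j}^*w$. If $w\in N$, this operator has rank $r$. So the vectors $L_{z_i}^*w$ are independent, which with (1) proves (3).

For (4), let $x(t)$ be a curve in $N$ with $x(0)=v$ and $x'(0)=w\perp v$. Then $S(t)=\J(x(t))^2$ has constant rank less than $r$, and $z\in\Ker S$. Hence $0=S'(z,z)=2\la L_zw,y\ra$, so $L_z^*y=\gamma v$. Since $y\in K(v)\cap N$, (3) gives $\gamma\ne0$.

The conditions $w\perp v$ and $S'z=0$ define a subspace of codimension at most $r$. On it, using $\la v,x''(0)\ra=-|w|^2$,
$$0=\tfrac12S''(z,z)=|L_zw|^2-\gamma|w|^2+2\la\J(y,z)w,w\ra.$$
The last term is removed by the condition $\J(y,z)w=0$, and $\Rank\J(y,z)\le2r$.
\end{proof}

\section{The proof of Theorem \ref{thm-1.3}}\label{sect-3}
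We compare two bundles over a sphere of null vectors. Section \ref{sect-3.1} sets up the comparison. Section \ref{sect-3.2} treats the case in which $Z$ is empty or all of $N$, and Section \ref{sect-3.3} treats the remaining case. The theorem is trivial for $q=2$, so let $q\ge3$.

\subsection{Bundles over a sphere}\label{sect-3.1}
For an oriented bundle $E$ of rank at most $m$ over $S^m$, let $[E]\in\pi_{m-1}(SO(m))$ be the class of its clutching map, stabilized to rank $m$. This class is additive on direct sums of total rank at most $m$. Suppose $[TS^m]$ is an integer combination of classes of bundles of rank at most $m-k$. Then it comes from $SO(m-k)$, so $S^m$ has $k$ independent vector fields (compare \cite[\S27]{St} and \cite{N}). By the theorem of Adams \cite{A},
\begin{equation}\label{eqn-3.a}
k\le\rho(m+1)-1.
\end{equation}

As the Jordan form is constant, the following are vector bundles over $N$:
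$$Y=F\cap K\ \subset\ I=\sum_{j\ge1}\Range\J^j\cap\Ker\J^j\ \subset\ F.$$
The bundle $I$ is totally isotropic, because $\Range\J^l\perp\Ker\J^j$ for $j\le l$. A Jordan block of size $k$ contributes $k-1$ to $r$ and $\lfloor k/2\rfloor$ to $s:=\Rank I$. Thus $r\le2s$. Also $v\in I(v)$ if and only if $v\in Z$.

Decompose $V=V_-\oplus V_+$ into orthogonal timelike and spacelike parts. Fix a unit vector $a\in V_-$. We restrict all bundles to the sphere $S^{q-1}$ of null vectors $v=a+b$, where $b$ is a unit vector of $V_+$.

\subsection{The cases $Z=\emptyset$ and $Z=N$}\label{sect-3.2}
Here $\bar I=(I+\mathbb Rv)/\mathbb Rv$ is a totally isotropic bundle of rank at least $s-1$ in
$$v^\perp/\mathbb Rv\cong T_aS^{p-1}\oplus T_bS^{q-1}.$$
It projects injectively to both summands, and the first summand is trivial over our sphere. So $[TS^{q-1}]=[\bar I]+[E_+]$ and $0=[\bar I]+[E_-]$, where $\Rank E_-\le\Rank E_+=q-1-\Rank\bar I$. Subtracting and using (\ref{eqn-3.a}) gives $\Rank\bar I\le\rho(q)-1$. Hence $r\le2\rho(q)$.

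If $q$ is odd, then $I(v)\subset\mathbb Rv$. So either $\J(v)=0$, or there is one non-trivial block, of size $2$ or $3$, whose eigenvector is $v$. In each case $\J(v)v^\perp\subset\mathbb Rv$. Thus $A(y,v,v,y)=0$ whenever $v,y$ span a degenerate plane. By a theorem of Dajczer and Nomizu \cite{DN}, this forces constant sectional curvature.

\subsection{The case $\emptyset\ne Z\ne N$}\label{sect-3.3}
The model is now reduced. The bundles $\hat F=F/Y$ and $\hat K=K/Y$ are non-degenerate. Write $\hat F_\pm$ and $\hat K_\pm$ for maximal spacelike and timelike subbundles. Choosing complements gives an orthogonal splitting $V=H\oplus\hat F\oplus\hat K$. Here $H$ contains $Y$ and is neutral, with $H_\pm\cong Y$.

We claim that $\hat K$ is neutral. Take $v=\J(v)z\in Z$. Extend $v$ to a local section $\J(x)z(x)$ of $Y$ over $N$. Then $\sigma(x)=x-\J(x)z(x)$ is a section of $K$ with $|\sigma|^2=0$ and $\sigma(v)=0$. So $d\sigma$ maps $v^\perp$ onto a totally isotropic subspace of $K(v)$. For $w\in K(v)\subset v^\perp$, (\ref{eqn-2.b}) gives $\la L_zw,w\ra=-\la\J(w)v,z\ra=0$, and therefore
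$$\la d\sigma(w),w\ra=|w|^2.$$
Hence $d\sigma$ embeds any definite subspace of $K(v)$ as a totally isotropic subspace of $\hat K(v)$. This proves the claim. It follows that
$$\Rank\hat F_+-\Rank\hat F_-=q-p\ge0.$$

\emph{Suppose $\hat F\ne0$.} Then $\hat F_+\ne0$, so both bundles $E_\pm=H_\pm\oplus\hat K_\pm$ have rank at most $q-1$. The vector $v$ lies in $H\oplus\hat K$, and its components $v_\pm\in E_\pm$ never vanish. The space of splittings of $V$ into spacelike and timelike parts is contractible. Deforming our splitting to $V_+\oplus V_-$ gives
$$TS^{q-1}\cong(E_+\cap v_+^\perp)\oplus\hat F_+,\qquad T_aS^{p-1}\cong(E_-\cap v_-^\perp)\oplus\hat F_-.$$
By the bound on the ranks, $[E_\pm\cap v_\pm^\perp]=[E_\pm]=[Y]+[\hat K_\pm]$. Since $I/Y$ is totally isotropic in $\hat F$, we have $\hat F_\pm\cong I/Y\oplus M_\pm$ for some bundles $M_\pm$. Therefore
$$[TS^{q-1}]=[\hat K_+]+[M_+]-[\hat K_-]-[M_-].$$
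These four bundles have rank at most $q-s$. So (\ref{eqn-3.a}) gives $s\le\rho(q)$, as required.

Both summands of $TS^{q-1}$ above are non-zero, since $Y\ne0$ and $\hat K\ne0$. The Euler class shows that this is impossible for odd $q$.

\emph{Suppose $\hat F=0$.} Then $p=q$, so Assertion (2) is already proved, and $\J^2=0$ on $N$. Fix $v\in N$ and $z_i$ as in Section \ref{sect-2.3}. Near $v$ the vectors $\J(x)z_i$ form a basis of $F(x)$. Their Gram matrix vanishes on $N$, so it equals $|x|^2\Gamma(x)$ with $\Gamma$ polynomial. By Lemma \ref{lem-2.3} (4), $\Gamma(v)$ is definite.

In this basis $\J(x)|_{F(x)}=|x|^2c(x)\Gamma(x)$, where $c(x)$ is the inverse of $\la\J(x)z_i,z_j\ra$. Hence the polynomial $\operatorname{Tr}\J(x)^k$, of degree $2k$, is divisible by $|x|^{2k}$, and the quotient is constant. So for every non-null $x\in V_{\mathbb C}$, the operator $\J(x)$ has exactly $r$ non-zero eigenvalues, counted with multiplicity. Thus $F(x)$ is a non-degenerate subspace of $x^\perp$ of dimension $r$.

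Restrict to the unit sphere of a positive definite real form of $V_{\mathbb C}$. Since $O(k,\mathbb C)$ retracts onto $O(k)$, the bundle $TS^{n-1}$ splits into summands of ranks $r$ and $n-1-r$. As $F(v)$ is totally isotropic, $r\le n/2$. So (\ref{eqn-3.a}) gives $r\le\rho(2q)\le2\rho(q)$. \qed

\section{Skew-adjoint generators}\label{sect-4}
We now factor the Jacobi operator of a reduced model of small rank. This is our substitute for \cite[Proposition 3]{N}.

\begin{lemma}\label{lem-4.1}
Let $\MM$ be reduced of rank $r\ge1$. Assume either that \textup{(a)} $p>4r$, or that \textup{(b)} $q>6r$ and $\J^2=0$ on $N$. Then there are linearly independent skew-adjoint maps $\Psi_1,\dots,\Psi_r$ and an invertible symmetric matrix $(c_{ij})$ with
\begin{equation}\label{eqn-4.a}
\J(x)=\sum c_{ij}\Psi_ix\otimes\Psi_jx.
\end{equation}
The space $\PP=\operatorname{Span}\{\Psi_i\}$ has the following property:
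\begin{itemize}
\item[$(*)$] If $\Psi\in\PP$ and $|\Psi w|^2=0$ on a subspace of codimension at most $4r$, then $\Psi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $v\in N$ and put $K=K(v)$. For real $z\notin K$, the map $L_z^*|_K$ has rank greater than $2r$. In case (a) it is injective on a totally isotropic subspace of dimension $p-r$, by Lemma \ref{lem-2.3} (3). In case (b), Lemma \ref{lem-2.3} (4) shows that $L_z$ is injective on a spacelike subspace of dimension $q-3r$, so the rank is at least $q-4r$. Taking real and imaginary parts, the rank is greater than $r$ for complex $z\notin K_{\mathbb C}$.

Let $\Delta\subset V_{\mathbb C}$ be the set of $x$ for which the $r$ linear forms $\la L_{z_i}x,\cdot\ra|_K$ are dependent. Then $\dim\Delta\le(r-1)+(n-r-1)=n-2$. If $x\notin\Delta$, Lemma \ref{lem-2.3} (2) shows that $\J(x)$ has rank $r$ as a form on $K$. Since $\Rank\J(x)\le r$, restriction to $K$ maps $F(x)$ isomorphically onto the span of these linear forms.

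Let $\Psi_ix\in F(x)$ be the vector corresponding to $\la L_{z_i}x,\cdot\ra|_K$. Then (\ref{eqn-4.a}) holds off $\Delta$. The map $\Psi_i$ is holomorphic off $\Delta$ and homogeneous of degree one, so it is linear by Hartogs' theorem. It is real by uniqueness. It is skew-adjoint because $F(x)\perp x$.

A vector $x$ is regular exactly when the $\Psi_ix$ are independent. So a non-zero $\Psi\in\PP$ annihilates no vector of $N$. Its kernel is therefore definite or zero, and its range contains a definite subspace of dimension $p$. If $\Psi W$ is totally isotropic, it has codimension at least $p$ in $\Range\Psi$. Then $W$ has codimension at least $p$. This proves $(*)$ in case (a).

In case (b), $|\Psi x|^2$ vanishes on $N$, so it equals $\kappa|x|^2$. If $\kappa=0$, then $\Psi^2=0$ and $\Psi$ annihilates a vector of $N$. So $\kappa\ne0$, and $(*)$ follows from $q>4r$.
\end{proof}

By $(*)$, every non-zero element of $\PP$ has rank greater than $4r$.

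\begin{lemma}\label{lem-4.2}
Adopt the hypotheses of Lemma \ref{lem-4.1}.
\begin{enumerate}
\item If $\Psi$ is linear and $\Psi x\in F(x)$ for all regular $x$, then $\Psi\in\PP$.
\item Let $S(x)$ be self-adjoint and homogeneous cubic in $x$, with $S(x)K(x)=0$ for regular $x$. Then $S(x)=\sum l_{ij}(x)\Psi_ix\otimes\Psi_jx$, where $l_{ij}=l_{ji}$ is linear.
\item If $x$ is regular, there is $y\in K(x)$ so that the $2r$ vectors $\Psi_ix,\Psi_jy$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Non-zero elements of $\PP_{\mathbb C}$ have rank greater than $2r$. So the non-regular vectors have codimension at least $2$ in $V_{\mathbb C}$. The hypotheses of (1) and (2) are rank conditions, so they extend to complex regular vectors. There the coefficients of $\Psi x$ and $S(x)$ are holomorphic, and homogeneous of degrees $0$ and $1$ respectively. Hartogs' theorem gives (1) and (2).

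The set of $y$ with $\Psi y\in F(x)$ for some non-zero $\Psi\in\PP$ has dimension less than $(r-1)+(n-4r+r)$. This is less than $\dim K(x)=n-r$, which proves (3).
\end{proof}

\section{The proof of Theorem \ref{thm-1.1}}\label{sect-5}
In Section \ref{sect-5.1} we write $R=\lambda A^0+A$ with $A$ reduced and $\lambda$ constant. Section \ref{sect-5.2} shows that Lemma \ref{lem-4.1} applies even when $p$ is small. In Section \ref{sect-5.3} we compute the covariant derivatives of the generators. Section \ref{sect-5.4} excludes long Jordan blocks, and Section \ref{sect-5.5} identifies the metric.

One implication is immediate. For a real, complex, or quaternionic space form with $\lambda\ne0$ and for $v\in N$,
$$\J_R(v)=\lambda\Big(-v\otimes v+3\sum\Psi_iv\otimes\Psi_iv\Big).$$
The vectors $v,\Psi_iv$ are independent and span a totally isotropic space. So $\J_R(v)$ has constant rank and square zero.

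\subsection{The constant curvature term}\label{sect-5.1}
Let $\mathcal M$ be null Jordan Osserman and not flat, of rank $r_0$. By Theorem \ref{thm-1.3} and the hypothesis on the signature, $q>8\rho(q)\ge4r_0$. At each point, Lemma \ref{lem-2.2} gives $R=\lambda A^0+A$ with $A$ reduced, where we put $\lambda=0$ if $R$ is reduced.

For non-null $x$, the number $\lambda|x|^2$ is the only eigenvalue of $\J_R(x)$ of multiplicity greater than $n/2$. So $\lambda$ is continuous. The set $\{\lambda\ne0\}$ is also closed, because it is defined by the condition $v\in\Range\J_R(v)$ for all $v\in N$, and these ranges form a vector bundle. Hence either $\lambda\equiv0$, or $\lambda$ never vanishes and is smooth by the last assertion of Lemma \ref{lem-2.2}.

From now on $\J$, $F$, $K$, and $r$ refer to $A$. The Jordan form of $\J$ is constant on $N(\mathcal M)$, and $r\le2\rho(q)$. Let $\nabla_u\J$ denote the Jacobi operator of $\nabla_uA$. Parallel transport and Lemma \ref{lem-2.1} give
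\begin{equation}\label{eqn-5.a}
\nabla_u\J(x)K(x)\subset F(x)\quad\text{for regular }x.
\end{equation}
We use the second Bianchi identity in the form
\begin{equation}\label{eqn-5.b}
\nabla_wR(x,y,y,x)=\nabla_xR(w,y,y,x)+\nabla_yR(x,w,y,x).
\end{equation}

\begin{lemma}\label{lem-5.1}
The function $\lambda$ is constant.
\end{lemma}

\begin{proof}
We may assume $\lambda\ne0$, so $r=r_0-1$ and $q>4r+4$. Let $x$ be regular and non-null, and let $w\in K(x)\cap x^\perp$. Choose $t\ne0$ so that $x\pm tw$ are regular. The subspace
$$K(x)\cap K(x+tw)\cap K(x-tw)\cap x^\perp\cap w^\perp$$
has codimension less than $q$, so it contains a non-null vector $y$.

The contributions of $A$ to (\ref{eqn-5.b}) are $\la\nabla_w\J(x)y,y\ra$, $\la\nabla_x\J(x,w)y,y\ra$, and $\la\nabla_y\J(x)w,y\ra$. All vanish by (\ref{eqn-5.a}). What remains is $d\lambda(w)|x|^2|y|^2=0$, so $d\lambda(w)=0$.

Now take $w$ non-null. By (\ref{eqn-2.b}), the same argument applies to a generic orthogonal basis of $\operatorname{Span}\{x,w\}$. So $d\lambda$ vanishes on this plane. Thus $d\lambda(x)=0$ for a dense set of $x$.
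\end{proof}

Consequently $\nabla A=\nabla R$ satisfies the second Bianchi identity. If $r=0$, then $\mathcal M$ has constant curvature. So assume $r\ge1$.

\subsection{Small index}\label{sect-5.2}
\begin{lemma}\label{lem-5.2}
Fix tangent vectors $v$ and $y$. For $w$ in a subspace of codimension at most $21r$,
\begin{equation}\label{eqn-5.c}
\la\nabla^2_{ww}\J(v)y,y\ra=-\tfrac32|A(y,v)w|^2+2\lambda\la\J(v)y,y\ra|w|^2.
\end{equation}
\end{lemma}

\begin{proof}
Apply the second Bianchi identity to the first pair of arguments of $A$, commute the two derivatives, and apply it again to the second pair. This gives
\begin{align*}
\nabla^2_{ww}A(v,y,y,v)&=\nabla^2_{wv}A(w,y,y,v)+\nabla^2_{wy}A(v,w,y,v)\\
&=\la\{\nabla^2_{vv}\J(y)+\nabla^2_{yy}\J(v)-(\nabla^2_{vy}+\nabla^2_{yv})\J(v,y)\}w,w\ra\\
&\quad+(R(w,v)\cdot A)(w,y,y,v)+(R(w,y)\cdot A)(v,w,y,v).
\end{align*}

By polarization, the expression in braces is a combination of six forms $\nabla^2_{aa}\J(b)$. Each of these vanishes on a subspace of codimension at most $2r$. Indeed, for regular $b$ take the $w\in K(b)$ with $\nabla_a\J(b)w=0$ and use Lemma \ref{lem-2.1} (3) along a geodesic. For other $b$, pass to a limit in the Grassmannian. So the expression in braces is removed by at most $12r$ linear conditions on $w$.

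Impose also the following conditions, at most $7r+2$ in number:
\begin{gather*}
\la w,v\ra=\la w,y\ra=0,\qquad\J(v)w=\J(y)w=\J(v+y)w=0,\\
\J(v,\J(y)v)w=\J(y,\J(v)y)w=0.
\end{gather*}
Put $\Omega=A(y,v)$ and $\phi=\la\J(v)y,y\ra$. By (\ref{eqn-2.a}), $A(w,v)y=\frac12\Omega w=-A(w,y)v$. Thus
$$R(w,v)y=\tfrac12\Omega w+\lambda\la v,y\ra w,\qquad R(w,y)v=-\tfrac12\Omega w+\lambda\la v,y\ra w.$$
Letting the derivations act on the four arguments in order, we obtain
\begin{align*}
(R(w,v)\cdot A)(w,y,y,v)&=\lambda\phi|w|^2-\tfrac12|\Omega w|^2-\tfrac14|\Omega w|^2+0,\\
(R(w,y)\cdot A)(v,w,y,v)&=-\tfrac12|\Omega w|^2+\lambda\phi|w|^2+0-\tfrac14|\Omega w|^2.
\end{align*}
We have used at most $19r+2\le21r$ conditions.
\end{proof}

The polarization of (\ref{eqn-5.c}) in $y$, for a fixed pair of vectors, holds in codimension at most $42r$.

\begin{lemma}\label{lem-5.3}
If $p\le4r$ and $q>120r$, then $\J^2=0$ on $N(\mathcal M)$.
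\end{lemma}

\begin{proof}
Suppose not. Fix $v\in N$ and write $\J=\J(v)$. There are vectors $u_0\ne0$, $u_1$, $u_2$ with
$$\J u_2=u_1,\qquad\J u_1=u_0,\qquad\J u_0=0.$$
Note that $\la\J u_1,u_0\ra=\la\J u_0,u_2\ra=\la\J u_1,u_1\ra=0$. So the $\lambda$-term of (\ref{eqn-5.c}) vanishes in each application below.

Transport $v$ along the geodesic with initial velocity $w$. Then $\J'=\nabla_w\J(v)$ is linear in $w$, and $\J''=\nabla^2_{ww}\J(v)$. Both $\J^2$ and $\J^3$ have constant rank at most $r$ along the geodesic. We impose linear conditions on $w$ in three stages.

\emph{Stage 1.} Require $(\J^2)'u_1=0$, which is at most $r$ conditions. Require $A(u_0,v)w=0$; by (\ref{eqn-2.c}) and Lemma \ref{lem-2.3} (1), this is at most $3r$ conditions. Require (\ref{eqn-5.c}) for the pair $(u_0,u_1)$, which is at most $42r$ conditions. Then $\la\J''u_1,u_0\ra=0$, and Lemma \ref{lem-2.1} (3) gives
$$0=\la(\J^2)''u_1,u_1\ra=2\la\J''u_1,u_0\ra+2|\J'u_1|^2=2|\J'u_1|^2.$$
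So the linear map $w\mapsto\J'u_1$ has totally isotropic range, of dimension at most $p\le4r$. Hence we also have $\J'u_1=0$ after at most $50r$ conditions in all.

\emph{Stage 2.} Require $(\J^3)'u_2=0$ and $\J\J'u_2=0$. Require (\ref{eqn-5.c}) for the pair $(u_0,u_2)$ and for $y=u_1$. This adds at most $2r+42r+21r=65r$ conditions. Then
\begin{align*}
0=\la(\J^3)''u_2,u_2\ra&=2\la\J''u_0,u_2\ra+\la\J''u_1,u_1\ra+4\la\J'u_1,\J'u_2\ra\\
&\quad+2\la\J\J'u_2,\J'u_2\ra=-\tfrac32|A(u_1,v)w|^2.
\end{align*}

\emph{Stage 3.} Require $\J(v,u_1)w=0$, so that $L_{u_1}w=\frac32A(u_1,v)w$. Require also $|L_{u_1}w|^2=\gamma|w|^2$ as in Lemma \ref{lem-2.3} (4). This adds at most $5r$ conditions.

Since $\gamma\ne0$, we have found a totally isotropic subspace of codimension at most $120r<q$. This is impossible.
\end{proof}

If $p>4r$, case (a) of Lemma \ref{lem-4.1} applies. Otherwise $p\le8\rho(q)$, so by hypothesis $q>240\rho(q)\ge120r$, and case (b) applies by Lemma \ref{lem-5.3}. Thus Section \ref{sect-4} is available at every point.

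By Lemma \ref{lem-4.2} (1), the space $\PP$ does not depend on any choices. The construction in Lemma \ref{lem-4.1} is smooth in $A$, so $\PP$ is a smooth bundle of rank $r$ over $M$.

\subsection{The structure equations}\label{sect-5.3}
We denote elements of $\PP$ by $\xi,\eta$, the corresponding operators by $\Psi_\xi$, and a local frame by $e_i$. Put $\psi_\xi(x,y)=\la\Psi_\xi x,y\ra$. Let $h$ be the non-degenerate form on $\PP$ inverse to $(c_{ij})$. Define a form $G_x$ and an endomorphism $T_x$ of $\PP$ by
$$G_x(\xi,\eta)=\la\Psi_\xi x,\Psi_\eta x\ra=h(T_x\xi,\eta).$$
Then $\J(x)\Psi_\xi x=\Psi_{T_x\xi}x$. So $T_v$ is nilpotent, with constant Jordan form, on $N(\mathcal M)$.

\begin{lemma}\label{lem-5.4}
There are a connection $D$ on $\PP$ and a $1$-form $B$ with values in the $h$-self-adjoint endomorphisms of $\PP$ so that
\begin{gather}
(\nabla_w\psi_\xi-\psi_{D_w\xi})(x,y)=\psi_{B(y)\xi}(w,x)-\psi_{B(x)\xi}(w,y),\label{eqn-5.d}\\
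D_wh=2h(B(w)\cdot,\cdot),\label{eqn-5.e}\\
(D_wB)(w)+B(w)^2=\tfrac13T_w-\lambda|w|^2\operatorname{id}.\label{eqn-5.f}
\end{gather}
If $B=0$, then $\nabla R=0$.
\end{lemma}

\begin{proof}
Take $x,y$ as in Lemma \ref{lem-4.2} (3). Both are regular, and $F(x)\cap F(y)=0$. The left side of (\ref{eqn-5.b}) vanishes for all $w$ by (\ref{eqn-5.a}). Hence
$$\nabla_x\J(y)x+\nabla_y\J(x)y=0.$$
The two terms lie in $F(y)$ and $F(x)$, so both vanish. The same holds for a generic basis $a,b$ of the plane spanned by $x,y$. Therefore $(\nabla_aA)(x,y)b=0$ for all $a,b$ in this plane. In particular $\nabla_x\J(x)y=0$.

The admissible $y$ are dense in $K(x)$. So Lemma \ref{lem-4.2} (2) applies to $S(x)=\nabla_x\J(x)$, and we can define $B$ by
$$S(x)=-4\sum c_{ij}\Psi_{B(x)e_i}x\otimes\Psi_jx.$$
Let $\Phi(x,y)=A(x,y,y,x)=\sum c_{ij}\psi_i(x,y)\psi_j(x,y)$. By (\ref{eqn-5.b}),
$$4\nabla_w\Phi(x,y)=\tfrac d{dt}\big|_{t=0}\{\la S(x+tw)y,y\ra+\la S(y+tw)x,x\ra\}.$$
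Write $\beta_\xi$ for the right side of (\ref{eqn-5.d}). The last formula becomes
\begin{equation}\label{eqn-5.g}
\nabla_w\Phi=2\sum c_{ij}\{\beta_{e_i}-\psi_{B(w)e_i}\}\psi_j.
\end{equation}
In particular $B=0$ implies $\nabla R=0$.

We also have $\nabla_w\Phi=\sum(wc_{ij})\psi_i\psi_j+2\sum c_{ij}(\nabla_w\psi_i)\psi_j$. Subtract the two expressions and differentiate in $y$ at a pair with $x$ regular and $y\in K(x)$. The forms $\psi_j(x,\cdot)$ are independent, so $(\nabla_w\psi_i-\beta_{e_i})(x,y)=0$. By Lemma \ref{lem-4.2} (1), $\nabla_w\psi_i-\beta_{e_i}$ belongs to $\PP$. This defines $D$ and proves (\ref{eqn-5.d}). Now (\ref{eqn-5.g}) reads $D_wc=-2B(w)c$, which is (\ref{eqn-5.e}).

Let $w$ be regular and let $x,y\in K(w)$. Differentiate (\ref{eqn-5.d}), using the connection formed from $\nabla$ and $D$. Since every $\psi_\eta(w,x)$ and $\psi_\eta(w,y)$ vanishes, we find
$$(\nabla^2_{wx}\psi)_\xi(w,y)=-\psi_{(D_wB)(w)\xi}(x,y),\qquad(\nabla^2_{xw}\psi)_\xi(w,y)=\psi_{B(w)^2\xi}(x,y).$$
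For the same reason the curvature of $D$ contributes nothing to the Ricci identity. So the difference of these two expressions is
$$-\psi_\xi(R(w,x)w,y)-\psi_\xi(w,R(w,x)y)=\lambda|w|^2\psi_\xi(x,y)-\tfrac13\psi_{T_w\xi}(x,y).$$
Here we used $A(w,x)w=0$ and $A(w,x)y=\frac13\sum c_{ij}\psi_i(x,y)\Psi_jw$, which follow from (\ref{eqn-1.a}) and (\ref{eqn-4.a}).

An element of $\PP$ which vanishes on $K(w)\times K(w)$ has rank at most $2r$, so it is zero. This proves (\ref{eqn-5.f}) for regular $w$, and hence for all $w$.
\end{proof}

\subsection{Long Jordan blocks}\label{sect-5.4}
\begin{lemma}\label{lem-5.5}
We have $B=0$.
\end{lemma}

\begin{proof}
Let $v\in N$ and $w\in K(v)$. Follow the geodesic with velocity $w$, transporting $v$ by $\nabla$ and $\PP$ by $D$. Put $y_\xi=\Psi_\xi v$ and $G=G_v$.

By (\ref{eqn-5.d}), $\psi_\xi(w,v)'=-\psi_{B(w)\xi}(w,v)$. So $w$ remains in $K(v)$. Using (\ref{eqn-5.d}) again,
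\begin{equation}\label{eqn-5.h}
y_\xi'=-\Psi_{B(v)\xi}w,\qquad y_\xi''=-\Psi_{B(v)'\xi}w+\Psi_{B(w)B(v)\xi}w.
\end{equation}
In particular $G'$ is linear in $w$ at the initial point. If $0\ne\xi\in\Ker G$, then $y_\xi\in N$. If also $w\in K(y_\xi)$, then $y_\xi\perp\PP w$, so $y_\xi$ is orthogonal to every $y_\eta'$ and every $y_\eta''$.

\emph{Step 1: $B(v)$ annihilates $\Ker G$.} Let $0\ne\xi\in\Ker G$ and put $\zeta=B(v)\xi$. Require
$$w\in K(v)\cap K(y_\xi),\qquad\Psi_\zeta w\perp F(v).$$
This is at most $3r$ conditions, and it gives $G'(\xi,\cdot)=0$. Since $G$ has constant rank, Lemma \ref{lem-2.1} (3) yields
$$0=G''(\xi,\xi)=2|\Psi_\zeta w|^2.$$
By $(*)$, $\zeta=0$. This holds for every $v\in N(\mathcal M)$.

\emph{Step 2: $T_v=0$.} Otherwise there is $\eta$ with $\xi=T_v\eta\ne0$ and $T_v\xi=0$. Then $h(\xi,\xi)=G(\eta,\xi)=0$. Consider the quadratic form
$$Q(\alpha,\beta)=2G(\alpha,\beta)-h(\alpha,\alpha)\quad\text{on }\PP\oplus\PP.$$
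Its kernel consists of the pairs $(T_v\beta,\beta)$ with $T_v^2\beta=0$. So $Q$ has constant rank along the geodesic, and $(\xi,\eta)$ lies in its kernel. Require
$$w\in K(v)\cap K(y_\xi),\qquad B(w)\xi=0,\qquad G'(\eta,\cdot)=0.$$
This is at most $4r$ conditions. By Step 1, $y_\xi'=0$, so $G'(\xi,\cdot)=0$. By (\ref{eqn-5.e}), $h'(\xi,\cdot)=0$. Lemma \ref{lem-2.1} (3), applied to $Q$, gives
$$h''(\xi,\xi)=2G''(\xi,\eta).$$

By the same lemma, $\xi$ extends to a section $\xi(t)$ of $\Ker G$ with $\xi'(0)=0$. Step 1 gives $B(v)\xi(t)=0$, so $B(v)'\xi=0$. Then $y_\xi''=0$ by (\ref{eqn-5.h}), and so $G''(\xi,\eta)=0$.

On the other hand, (\ref{eqn-5.e}) and (\ref{eqn-5.f}), together with $B(w)\xi=0$ and $h(\xi,\xi)=0$, give
$$h''(\xi,\xi)=2h((D_wB)(w)\xi,\xi)=\tfrac23|\Psi_\xi w|^2.$$
Thus $|\Psi_\xi w|^2=0$ on a subspace of codimension at most $4r$. This contradicts $(*)$.

So $\Ker G=\PP$, and Step 1 gives $B(v)=0$ for all null $v$. The null vectors span the tangent space.
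\end{proof}

\subsection{Identifying the metric}\label{sect-5.5}
By Lemmas \ref{lem-5.4} and \ref{lem-5.5}, $\nabla R=0$ and the bundle $\PP$ is parallel. Equation (\ref{eqn-5.f}) becomes $G_w=3\lambda|w|^2h$, that is,
$$\Psi_\xi^2=-3\lambda h(\xi,\xi)\operatorname{id}.$$
By $(*)$, $\lambda\ne0$ and $h$ is definite. As $\lambda\ne0$, Lemma \ref{lem-2.2} (2) shows that $v\notin F(v)$ for all $v\in N$.

If $\lambda h$ were negative definite, then $\Psi_\xi$ would have a non-zero real eigenvalue. A corresponding eigenvector $v$ would be null and would lie in $F(v)$. So $\lambda h$ is positive definite. In a suitable frame,
$$\Psi_i\Psi_j+\Psi_j\Psi_i=-2\delta_{ij}\operatorname{id},\qquad R=\lambda\Big(A^0+\sum_iA^{\Psi_i}\Big).$$

It remains to show that $\Psi_i\Psi_j\in\PP$ for $i\ne j$. Let $x$ be regular and $y\in K(x)$. With $a\wedge b=A^0(a,b)$, we have $R(x,y)=\lambda(x\wedge y+\sum_j\Psi_jx\wedge\Psi_jy)$. Hence
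$$[\Psi_i,R(x,y)]=\lambda\sum_{j\ne i}(\Psi_i\Psi_jx\wedge\Psi_jy+\Psi_jx\wedge\Psi_i\Psi_jy).$$
This operator lies in the parallel bundle $\PP$ and has rank less than $4r$. So it is zero.

Fix $a\in K(x)$. Choose a non-zero $y\in K(x)$ with $\la\Psi_jy,a\ra=\la\Psi_i\Psi_jy,a\ra=0$ for all $j$; this is possible since $3r<n$. Applying the commutator to $a$ gives
$$\sum_{j\ne i}\la\Psi_i\Psi_jx,a\ra\Psi_jy=0.$$
The vectors $\Psi_jy$ are independent, so $\Psi_i\Psi_jx\in K(x)^\perp=F(x)$. By Lemma \ref{lem-4.2} (1), $\Psi_i\Psi_j\in\PP$.

Thus $\mathbb R\operatorname{id}\oplus\PP$ is an associative real division algebra. By the theorem of Frobenius it is $\mathbb C$ or $\mathbb H$. Since $\PP$ is parallel, $\mathcal M$ is locally a complex or a quaternionic space form. \qed

\section{Examples}\label{sect-6}

\subsection{The proof of Theorem \ref{thm-1.4}}
Every real matrix is self-adjoint for some non-degenerate symmetric form. So $T=cH$, with $c$ and $H$ symmetric and $c$ invertible. Choose positive definite matrices $P^\pm$ with $P^+-P^-=H$.

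Let $V=V_-\oplus V_+$ as in Section \ref{sect-3.1}. The dimensions of $V_\pm$ are divisible by $2^r$, so $V_\pm$ is a module for the Clifford algebra of $P^\pm$. We obtain skew-adjoint maps $\Psi_i$ which preserve $V_\pm$ and satisfy
$$\la\Psi_iu,\Psi_ju\ra=P^\pm_{ij}|u|^2\quad\text{for }u\in V_\pm.$$
Diagonalizing $c$ shows that (\ref{eqn-4.a}) is the Jacobi operator of a linear combination of tensors $A^\Psi$.

Let $v=a+b\in N$, with $a\in V_-$ and $b\in V_+$. The vectors $\Psi_iv$ are independent, and their Gram matrix is $|b|^2H$. So $\J(v)$ has rank $r$ and acts on its range by $|b|^2T$, which is conjugate to $T$. This determines the ranks of all powers of $\J(v)$, and hence its Jordan form. \qed

\subsection{Verification of Example \ref{exm-1.5}}
The metric is a neutral real form of the Gibbons--Hawking metric \cite{GH} with potential $t$. Let $\Psi$ be the orthogonal complex structure with fundamental form $dt\wedge(dz+x\,dy)-t\,dx\wedge dy$. A direct computation in the orthonormal coframe $\sqrt t\,dx$, $\sqrt t\,dy$, $\sqrt t\,dt$, $(dz+x\,dy)/\sqrt t$ gives
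$$R=\frac1{2t^3}(A^0-A^\Psi).$$
For $v\in N$ we therefore have
$$\J_R(v)=-\frac1{2t^3}(v\otimes v+3\Psi v\otimes\Psi v).$$
This operator has rank $2$ and square zero, so the metric is null Jordan Osserman. For a unit spacelike vector $u$, the eigenvalues of $\J_R(u)$ on $u^\perp$ are $-t^{-3}$, $\frac12t^{-3}$, $\frac12t^{-3}$. These vary with the point, so the metric is not locally homogeneous.

\end{document}
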